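\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remarks}{Remarks}[section]

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the normal convergence\\ of non-localised geometric functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lachi\`eze-Rey obtained variance asymptotics and a Berry--Esseen bound for
geometric functionals of a Poisson process that have no radius of
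stabilisation. We give a short proof of his theorem, using neither Malliavin
calculus nor a ready-made bound on the distance to the normal law. The process
is cut into independent unit cells, and one estimate on second order
differences yields both the rate of convergence and the positivity of the
limiting variance. The proof needs no stability under the addition of points,
and lowers the decay exponent for infinite input from $5d/2$ to $2d$. We also
specify the functionals to which the non-degeneracy assumption may refer, and
show by an example that this cannot be left out.
\end{abstract}

\section{Introduction}

Let $\eta$ be a homogeneous Poisson process on $\R^d$, and let $F_W$ be a sum
of contributions of $\eta$, one for each site of a finite set $W\subset\Z^d$.
The main result of \cite{LR} states that, if each contribution depends weakly
on remote points and the sum is not degenerate, then $\Var(F_W)$ is
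asymptotically proportional to the cardinality $|W|$, and the standardised sum
is at Kolmogorov distance $O(|W|^{-1/2})$ from the Gaussian law. We prove this
from first principles. Apart from basic facts on conditional expectations and
martingales, we only borrow the classical properties of the solution of
Stein's equation, stated in Section~\ref{sec:proof-BE}.

\medskip\noindent{\bf Marked processes.}
Fix a probability space of marks $(\mathbf M,\mu)$. The process $\eta$ lives
on $\R^d\times\mathbf M$ and has intensity $\ell^d\times\mu$, where $\ell^d$
is Lebesgue measure. Translations, and intersections with subsets of $\R^d$,
act on the spatial coordinate. We write $\|U\|_q=(\E|U|^q)^{1/q}$.

\medskip\noindent{\bf Functionals.}
We keep the notation of \cite{LR}. Put $\tilde Q_a=[-a/2,a/2)^d$ and
$Q_a=\tilde Q_a\cap\Z^d$. The \emph{cell} of $k\in\Z^d$ is $k+\tilde Q_1$. A
\emph{window} is a finite non-empty set $W\subset\Z^d$, and $\tilde W$ is the
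union of its cells. Let $F_0$ be a real measurable functional, defined on a
class of configurations which almost surely contains all subsets of $\eta$.
The sums with finite and with infinite input are
\begin{align*}
F_W&=\sum_{k\in W}F_k^W, & F_k^W(\zeta)&=F_0((\zeta\cap\tilde W)-k),\\
F'_W&=\sum_{k\in W}F_k, & F_k(\zeta)&=F_0(\zeta-k).
\end{align*}
A functional written without argument is evaluated at $\eta$.

\medskip\noindent{\bf Observation window.}
Let $\partial W$ be the set of sites of $W$ having a nearest neighbour outside
$W$. We consider windows $W_n$, $n\ge1$, such that
\begin{equation}\label{eq:VH}
|\partial W_n|/|W_n|\to0 .
\end{equation}
Let $B_0=\emptyset$, and for $r>0$ let $B_r$ be a measurable subset of the
Euclidean ball $B(0,a_+r)$, where $a_+>0$ is fixed. Given $C_0>0$ and
$\alpha>2d$, consider the following condition on a set $B\subset\R^d$:
\begin{equation}\label{eq:loc}
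\|F_0(\eta\cap B\cap B_r)-F_0(\eta\cap B)\|_4\le C_0(1+r)^{-\alpha}
\quad\text{for all }r\ge0 .
\end{equation}
With $r=0$ it shows that $F_0(\eta\cap B)\in L^4$. Call a window $W$
\emph{admissible} if \eqref{eq:loc} holds for all $B=\tilde W-k$, $k\in W$.
Translates of an admissible window are admissible.

\medskip\noindent{\bf Non-degeneracy of the variance.}
Write $\eta^a=\eta\cap\tilde Q_a$ and $\eta_a=\eta\setminus\tilde Q_a$.

\begin{assumption}\label{ass}
One can find $\gamma>\rho>0$, $c>0$, $p>0$ and arbitrarily large values of
$\delta$ for which
\[
\P\big(|H_\delta(\eta_\gamma)-H_\delta(\eta^\rho\cup\eta_\gamma)|\ge c\big)\ge p,
\]
where either $H_\delta=F'_{Q_\delta}$, or $H_\delta=F_{Q_\delta}$ and
$Q_\delta$ is admissible.
\end{assumption}

This is Assumption 1.1 of \cite{LR} with the functional made precise; see the
second remark below.

\medskip\noindent{\bf Background.}
The proof in \cite{LR} rests on the second order Poincar\'e inequality of
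Last, Peccati and Schulte \cite{LPS}, which comes from Malliavin calculus and
has six error terms. Estimating them requires a fourth moment bound for $F_W$
and, for infinite input, the co-area formula and bounds on parallel sets.
Positivity of the variance is obtained separately, by conditioning on
corridors between large blocks. The inequality of \cite{LPS} has since been
sharpened \cite{LRPY,T,TY}. The version of Trauthwein and Yukich \cite{TY}
needs no fourth moment of the functional itself, but it still has five terms
and relies on Malliavin calculus. Their application to sums of scores uses
fifth moments and takes the variance lower bound as given.

We work with independent variables instead, and the tools have known origins.
Martingales indexed by cells were used for Poisson functionals by Penrose and
Yukich \cite{PY}. Measuring the influence of one cell on one contribution is
the idea of physical dependence, see \cite{EVW}. Stein's method by resampling
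coordinates is due to Chatterjee \cite{C}; see \cite{LRP} for the Kolmogorov
distance and \cite{DH,D} for the martingale form. Our treatment of the
remainder, by monotonicity and antisymmetry, is that of Shao and Zhang
\cite{SZ19,SZ25}. Bounds akin to Theorem~\ref{thm:BE} appear in \cite{ERTZ}
for Rademacher variables and in \cite{CLSX} for general independent variables,
with applications to sums over $\Z^d$; see also \cite{NED}. Inequality
\eqref{eq:reverse} is a product space analogue of the reverse Poincar\'e
inequality of Schulte and Trapp \cite{ST}. What we add is the reduction of
both the rate and the variance lower bound to a single sequence,
\eqref{eq:b}, which \eqref{eq:loc} controls in a few lines.

\medskip\noindent{\bf Main result.}
Let $N$ be a standard Gaussian variable with distribution function $\Phi$, and
let $d_K(U,N)=\sup_z|\P(U\le z)-\Phi(z)|$. The letter $\kappa$ stands for
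various positive constants depending only on $d,\alpha,a_+$. Set
\begin{equation}\label{eq:sigma}
\sigma_0^2=\sum_{k\in\Z^d}\Cov(F_0,F_k).
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:loc} holds for $B=\R^d$ with $\alpha>2d$, that the
windows $W_n$ are admissible and satisfy \eqref{eq:VH}, and that
Assumption~\ref{ass} holds. Then $0<\sigma_0<\infty$,
\[
\frac{\Var(F_{W_n})}{|W_n|}\to\sigma_0^2,\qquad
\frac{F_{W_n}-\E F_{W_n}}{\sigma_0|W_n|^{1/2}}\xrightarrow{\ \text{law}\ }N,
\]
and for all large $n$
\begin{equation}\label{eq:main}
d_K\left(\frac{F_{W_n}-\E F_{W_n}}{\Var(F_{W_n})^{1/2}},N\right)
\le\kappa\,\frac{C_0^2}{\sigma_0^2}\,|W_n|^{-1/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:main2}
Theorem~\ref{thm:main} remains true with $F'_{W_n}$ in place of $F_{W_n}$, and
the $W_n$ then need not be admissible.
\end{theorem}

\begin{remarks}
\begin{enumerate}
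\item Theorem 1.1 of \cite{LR} assumes the inequality in \eqref{eq:loc} for
$B=\R^d$ and for those $B=\tilde W_n-k$, $k\in W_n$, that are not contained in
$B_r$. For the others the left side vanishes, so its windows are admissible.
It also assumes the inequality after up to two points are added to $\eta$,
which we do not need. Theorem 1.2 of \cite{LR}, on infinite input, requires
$\alpha>5d/2$. In both theorems the bound contains two further terms,
$C_0^3/\sigma_0^3$ and $C_0^4/\sigma_0^4$.
\item In \cite{LR} the non-degeneracy assumption is written with
$F_{Q_\delta}$ and with no condition on the cubes, whereas the proof
\cite[Section 5.1]{LR} applies it to the block sum $\sum_{j\in Q_\delta}F_j$,
that is, to $F'_{Q_\delta}$. We allow either functional in both theorems. With
$F_{Q_\delta}$ and no condition on the cubes, the conclusion $\sigma_0>0$ can
fail (Section~\ref{sec:example}). The assumption serves only to prove
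$\sigma_0>0$: all other conclusions hold whenever $\sigma_0>0$.
\end{enumerate}
\end{remarks}

\section{Moment asymptotics}

From now on \eqref{eq:loc} is assumed for $B=\R^d$, with $\alpha>2d$. We treat
two cases at once, writing $G_W=\sum_{k\in W}G_k^W$:
\begin{itemize}
\item[{\bf(i)}] $G_k^W=F_k^W$, and only admissible windows are considered;
\item[{\bf(i')}] $G_k^W=F_k$, and all windows are allowed.
\end{itemize}

\begin{theorem}\label{thm:var}
The series \eqref{eq:sigma} converges absolutely. In both cases, \eqref{eq:VH}
implies $\Var(G_{W_n})/|W_n|\to\sigma_0^2$. Under Assumption~\ref{ass},
\begin{equation}\label{eq:lower}
\sigma_0\ge\frac{c^2p\,e^{-\gamma^d}}{\kappa\,C_0\,(\gamma+2)^{2d}}>0 .
\end{equation}
\end{theorem}

This is proved in Section~\ref{sec:proof-var}.

\section{Asymptotic normality}

\subsection{Difference operators}

Let $X=(X_i)$ be a countable family of independent random elements. For an
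integrable function $U$ of $X$, let $E_iU$ be obtained by integrating out
$X_i$, and put
\[
D_iU=U-E_iU .
\]
The $E_i$ are commuting conditional expectations. Hence the $D_i$ are
commuting orthogonal projections of $L^2$, and $\|D_iU\|_4\le2\|U\|_4$. To a
function $S\in L^4$ of $X$ we attach the sequence
\begin{equation}\label{eq:b}
b_j(S)=\sum_i\|D_iD_jS\|_4
\end{equation}
and its two norms
\[
m(S)=\sup_jb_j(S),\qquad\Gamma(S)=\Big(\sum_jb_j(S)^2\Big)^{1/2}.
\]
The sum \eqref{eq:b} includes $i=j$, so that $\|D_jS\|_4\le b_j(S)$. For
functionals of $\eta$ we always take $X_i=\eta\cap(i+\tilde Q_1)$, $i\in\Z^d$.

\begin{theorem}\label{thm:BE}
If $S\in L^4$ is a function of $X$ with $\Var(S)>0$, then
\begin{equation}\label{eq:BE}
d_K\left(\frac{S-\E S}{\Var(S)^{1/2}},N\right)\le\frac{20\,m(S)\,\Gamma(S)}{\Var(S)} .
\end{equation}
For $S=G_W$, in case {\bf(i)} or {\bf(i')}, the right side is at most
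$\kappa C_0^2|W|^{1/2}/\Var(G_W)$.
\end{theorem}

This is proved in Section~\ref{sec:proof-BE}.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:main2}}

Use case {\bf(i)} for the first theorem and case {\bf(i')} for the second.
Theorem~\ref{thm:var} gives $0<\sigma_0<\infty$ and the variance asymptotics.
In particular $\Var(G_{W_n})\ge\sigma_0^2|W_n|/2$ for large $n$, and
Theorem~\ref{thm:BE} gives \eqref{eq:main}. As $|\partial W_n|\ge1$, condition
\eqref{eq:VH} forces $|W_n|\to\infty$. Convergence in law therefore follows
from \eqref{eq:main} and the variance asymptotics. \qed

\section{An example concerning non-degeneracy}\label{sec:example}

This section is not used in the proofs. It shows that admissibility of
$Q_\delta$ cannot be deleted from Assumption~\ref{ass}, even under the other
hypotheses of \cite{LR}. Take $d=2$, no marks, $B_r=B(0,r)$ and
$O=[-1/2,\infty)^2$. Let $F_0(\zeta)=(-1)^{|\zeta|}$ if $\zeta$ is a finite
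subset of $O$, and $F_0(\zeta)=0$ otherwise. Then $F_0(\eta)=0$ almost surely,
so $\sigma_0=0$.

The windows $W_n=\{(u,v)\in\Z^2:0\le u\le n,\ 0\le u+v\le n\}$ satisfy
\eqref{eq:VH}. For $k\in W_n$, the set $B=\tilde W_n-k$ contains the cells of
$(l,-l)$ for $n+1$ consecutive integers $l$, one of which is $0$. For $l\ne0$
these cells are disjoint from $O$. If $B\not\subset B_r$, then $r\le4n$, so
$(B\cap B_r)\setminus O$ contains at least $\lfloor r/4\rfloor$ cells. The
same is true for $B=\R^2$. If $\eta$ has a point in one of these cells, both
terms on the left of \eqref{eq:loc} vanish, even when points are added to
$\eta$. The left side is thus at most $2e^{-\lfloor r/4\rfloor/4}$, and the
decay hypotheses of \cite{LR} hold for every $\alpha$.

Finally, let $\zeta$ have $q$ points in the cells of $Q_\delta$. Each term of
$F_{Q_\delta}(\zeta)$ is $0$ or $(-1)^q$, and the term of the lower left
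corner is not $0$. With $\rho=1$ and $\gamma=2$ we get, for every
$\delta>\gamma$,
$|F_{Q_\delta}(\eta_\gamma)-F_{Q_\delta}(\eta^\rho\cup\eta_\gamma)|\ge2$ on
the event $\{|\eta^\rho|=1\}$, which has probability $e^{-1}$.

\section{Proofs}

Enumerate the coordinates of $X$ in any order, and let $P_i$ be the
conditional expectation given the coordinates up to and including $X_i$. By
independence, the $P_iD_iU$ are the increments of the martingale $(P_iU)$. So
for $U\in L^2$ we have the orthogonal expansion
\begin{equation}\label{eq:mart}
U-\E U=\sum_iP_iD_iU ,
\end{equation}
and consequently, for $U,U'\in L^2$,
\begin{equation}\label{eq:cov}
|\Cov(U,U')|\le\sum_i\|D_iU\|_2\,\|D_iU'\|_2 .
\end{equation}
For $U=U'$ this is the Efron--Stein inequality. The next lemma is the estimate
on which both proofs rest.

\begin{lemma}\label{lem}
Let $\theta(k)=\kappa C_0(1+\|k\|)^{-\alpha}$, with $\kappa$ large enough. In
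both cases {\bf(i)} and {\bf(i')},
\begin{gather}
\|D_iG_k^W\|_4\le\theta(k-i),\qquad k\in W,\ i\in\Z^d,\label{eq:infl}\\
m(G_W)\le\kappa C_0,\qquad\Gamma(G_W)\le\kappa C_0|W|^{1/2}.\label{eq:mGamma}
\end{gather}
\end{lemma}

\begin{proof}
Let $r=\max(\|k-i\|-\sqrt d,0)/a_+$. The set $k+B_r$ misses the cell of $i$,
so $U=G_k^W(\eta\cap(k+B_r))$ satisfies $D_iU=0$. By stationarity and
\eqref{eq:loc},
\[
\|D_iG_k^W\|_4\le2\|G_k^W-U\|_4\le2C_0(1+r)^{-\alpha},
\]
which gives \eqref{eq:infl}. Since $D_i$ and $D_j$ commute,
\[
\|D_iD_jG_k^W\|_4\le2\min\big(\theta(k-i),\theta(k-j)\big)
\le2\sqrt{\theta(k-i)}\sqrt{\theta(k-j)} .
\]
Because $\alpha>2d$, the sum $A=\sum_{k\in\Z^d}\sqrt{\theta(k)}$ is finite,
and $A^2\le\kappa C_0$. Summing over $i$ and $k$ gives
$b_j(G_W)\le2A\sum_{k\in W}\sqrt{\theta(k-j)}$. Hence $m(G_W)\le2A^2$ and
$\sum_jb_j(G_W)\le2A^2|W|$, and $\Gamma(G_W)^2$ is at most the product of
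these two bounds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}\label{sec:proof-var}

\emph{Two limits.} Let $V$ run through a sequence of windows containing $0$
that eventually contain any given finite set, and put $G_k^V=0$ for
$k\notin V$. If $k\in V$ and $k+B_r\subset\tilde V$, then by \eqref{eq:loc}
both $G_k^V$ and $F_k$ are within $C_0(1+r)^{-\alpha}$ of
$F_0((\eta-k)\cap B_r)$ in $L^4$. So $G_k^V\to F_k$ in $L^4$ for each $k$. By
\eqref{eq:cov} and \eqref{eq:infl},
\[
|\Cov(G_0^V,G_k^V)|\le\sum_i\theta(i)\theta(k-i),\qquad
\|D_iG_k^V\|_2\le\theta(k-i).
\]
These bounds are summable in $k$ and do not depend on $V$. By dominated
convergence, \eqref{eq:sigma} converges absolutely and, for each $i$,
\begin{equation}\label{eq:local}
\Cov(G_0^V,G_V)\to\sigma_0^2,\qquad
\|D_iG_V\|_2\to s:=\Big\|\sum_{k\in\Z^d}D_iF_k\Big\|_2 ,
\end{equation}
the left sides being bounded uniformly in $V$. The number $s$ is the same in
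both cases, and by stationarity it does not depend on $i$.

Now average over $V=W_n-k$, $k\in W_n$. For an integer $R\ge1$, if $W_n-k$
does not contain $\{-R,\dots,R\}^d$, then $k+\{-R,\dots,R\}^d$ meets
$\partial W_n$. This happens for at most $(2R+1)^d|\partial W_n|=o(|W_n|)$
sites $k$. Stationarity and \eqref{eq:local} therefore give
\begin{align}
\frac{\Var(G_{W_n})}{|W_n|}
&=\frac1{|W_n|}\sum_{k\in W_n}\Cov\big(G_0^{W_n-k},G_{W_n-k}\big)\to\sigma_0^2,
\label{eq:av1}\\
\frac1{|W_n|}\sum_{k\in W_n}\|D_kG_{W_n}\|_2^2
&=\frac1{|W_n|}\sum_{k\in W_n}\|D_0G_{W_n-k}\|_2^2\to s^2 .\label{eq:av2}
\end{align}

\emph{A lower bound for $\sigma_0$ in terms of $s$.} Let $S=G_W$ and
$L=\sum_{k\in W}D_kS$. The $D_k$ are commuting orthogonal projections, so
$\|L\|_2^2=\sum_{j,k\in W}\|D_jD_kS\|_2^2\le\Gamma(S)^2$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:reverse}
\sum_{k\in W}\|D_kS\|_2^2=\Cov(S,L)\le\Var(S)^{1/2}\,\Gamma(S).
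\end{equation}
Take $W=W_n$ and divide by $|W_n|$. By \eqref{eq:mGamma}, \eqref{eq:av1} and
\eqref{eq:av2},
\begin{equation}\label{eq:s}
s^2\le\kappa C_0\sigma_0 .
\end{equation}

\emph{A lower bound for $s$.} Let $H=H_\delta$ be as in Assumption~\ref{ass}.
Let $i_1,\dots,i_q$ be the sites whose cells meet $\tilde Q_\gamma$, so that
$q\le(\gamma+2)^d$. The variable $K=E_{i_1}\cdots E_{i_q}H$ is a function of
$\eta_\gamma$, and
\[
\|H-K\|_2=\Big\|\sum_{l=1}^qE_{i_1}\cdots E_{i_{l-1}}D_{i_l}H\Big\|_2
\le\sum_{l=1}^q\|D_{i_l}H\|_2 .
\]
For a Borel set $C\subset\tilde Q_\gamma$, the event
$\{\eta\cap C=\emptyset\}$ has probability at least $e^{-\gamma^d}$ and is
independent of $(\eta\setminus C,K)$. Restricting $\E(H-K)^2$ to this event
gives
\[
\|H(\eta\setminus C)-K\|_2\le e^{\gamma^d/2}\|H-K\|_2 .
\]
Apply this with $C=\tilde Q_\gamma$ and with
$C=\tilde Q_\gamma\setminus\tilde Q_\rho$. By the triangle inequality,
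\[
c\sqrt p\le\|H(\eta_\gamma)-H(\eta^\rho\cup\eta_\gamma)\|_2
\le2e^{\gamma^d/2}\sum_{l=1}^q\|D_{i_l}H\|_2 .
\]
Each $H_\delta$ equals $G_{Q_\delta}$ in case {\bf(i)} or {\bf(i')}. So by
\eqref{eq:local} the last sum tends to $qs$ as $\delta\to\infty$ along the
values in Assumption~\ref{ass}. Thus
$c^2p\le4e^{\gamma^d}(\gamma+2)^{2d}s^2$, and \eqref{eq:s} gives
\eqref{eq:lower}. \qed

\subsection{Proof of Theorem \ref{thm:BE}}\label{sec:proof-BE}

The last assertion follows from \eqref{eq:mGamma}. To prove \eqref{eq:BE} we
may assume that $\E S=0$, $\Var(S)=1$ and $\Gamma(S)<\infty$. We write
$b_j,m,\Gamma$ for $b_j(S),m(S),\Gamma(S)$.

\medskip
\emph{Symmetrisation.} Let $X'$ be an independent copy of $X$. From now on
$E_i,D_i,P_i$ refer to the independent pairs $(X_i,X_i')$, which changes
nothing for functions of $X$. Let $\tau_i$ act on random variables by
exchanging $X_i$ and $X_i'$. It preserves laws, commutes with all the $E_j$
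and $P_j$, and satisfies $\tau_iE_i=E_i$. Put
\[
\Delta_i=S-\tau_iS=D_iS-\tau_iD_iS,\qquad Y_i=P_i\Delta_i .
\]
As $P_i$ is a contraction of $L^4$ that commutes with $D_j$,
\begin{equation}\label{eq:Y}
\|Y_i\|_4\le\|\Delta_i\|_4\le2b_i,\qquad
\|D_jY_i\|_4\le\|D_j\Delta_i\|_4\le2\|D_iD_jS\|_4 .
\end{equation}
In particular the series
\[
T=\frac12\sum_iY_i\Delta_i,\qquad R=\sum_i|Y_i|\Delta_i
\]
converge absolutely in $L^2$.

If $Z,g(S)\in L^2$ and $\tau_iZ=-Z$, then
\begin{equation}\label{eq:odd}
\E[Zg(S)]=\tfrac12\E\big[Z\,\big(g(S)-g(\tau_iS)\big)\big].
\end{equation}
This applies to $Z=Y_i$ and to $Z=|Y_i|\Delta_i$; in particular $\E R=0$.
Integrating out $X'$ gives $\E[Y_i\mid X]=P_iD_iS$. Hence, by \eqref{eq:mart}
and \eqref{eq:odd},
\begin{equation}\label{eq:ibp}
\E[Sg(S)]=\sum_i\E[Y_i\,g(S)]
=\frac12\sum_i\E\big[Y_i\,\big(g(S)-g(\tau_iS)\big)\big].
\end{equation}
The choice $g(x)=x$ shows that $\E T=1$.

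\medskip
\emph{Stein's equation.} Fix $z\in\R$, and let
\[
f(x)=e^{x^2/2}\int_{-\infty}^x\big(\one_{\{u\le z\}}-\Phi(z)\big)e^{-u^2/2}\,du .
\]
This function is continuous and satisfies
$f'(x)=xf(x)+\one_{\{x\le z\}}-\Phi(z)$, where $f'(z)$ is the left derivative.
We use the following facts from \cite[Lemma 2.3]{CGS}: $|f'|\le1$,
$|xf(x)|\le1$, and $x\mapsto xf(x)$ is non-decreasing.

The function $h(x)=xf(x)+\one_{\{x>z\}}$ is a sum of two non-decreasing
functions, and $f'$ is their difference plus a constant. So $|h|\le2$, and
$|f'(u)-f'(x)|\le|h(y)-h(x)|$ for $u$ between $x$ and $y$. Integrating in $u$,
\[
|f(x)-f(y)-(x-y)f'(x)|\le(x-y)\big(h(x)-h(y)\big).
\]
Use this with $x=S$ and $y=\tau_iS$ in \eqref{eq:ibp} for $g=f$, and then
apply \eqref{eq:odd} with $g=h$:
\[
\big|\E[Sf(S)]-\E[Tf'(S)]\big|
\le\frac12\sum_i\E\big[|Y_i|\Delta_i\big(h(S)-h(\tau_iS)\big)\big]
=\E[R\,h(S)] .
\]
Now $\P(S\le z)-\Phi(z)=\E[f'(S)-Sf(S)]$, while $\E T=1$ and $\E R=0$.
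Therefore
\begin{equation}\label{eq:two}
d_K(S,N)\le\E|1-T|+2\E|R|\le\Var(T)^{1/2}+2\Var(R)^{1/2}.
\end{equation}

\medskip
\emph{The two variances.} Both $2T$ and $R$ have the form
$U=\sum_i\psi(Y_i)\Delta_i$, with $\psi(y)=y$ or $\psi(y)=|y|$. The variable
$U_j=\sum_i\psi(E_jY_i)\,E_j\Delta_i$ does not depend on the $j$-th pair, so
$D_jU=D_j(U-U_j)$. Moreover
\[
|U-U_j|\le\sum_i\big(|D_jY_i|\,|\Delta_i|+|E_jY_i|\,|D_j\Delta_i|\big).
\]
H\"older's inequality and \eqref{eq:Y} give
\[
\|D_jU\|_2\le\|U-U_j\|_2\le8\sum_ib_i\|D_iD_jS\|_4\le8\,m\,b_j .
\]
By \eqref{eq:cov}, $\Var(U)^{1/2}\le8m\Gamma$. The right side of
\eqref{eq:two} is thus at most $4m\Gamma+16m\Gamma$, which proves
\eqref{eq:BE}. \qed

\begin{thebibliography}{99}\small

\bibitem{C} S. Chatterjee. A new method of normal approximation.
\emph{Ann. Probab.} 36 (2008), 1584--1610.

\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao.
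\emph{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem{CLSX} Y. Cheng, S.-H. Liu, Q.-M. Shao and J.-Y. Xu. Three
quantitative central limit theorems for the unbounded excursion component of a
Gaussian field. arXiv:2610.37240.

\bibitem{DH} L. Decreusefond and H. Halconruy. Malliavin and Dirichlet
structures for independent random variables.
\emph{Stochastic Process. Appl.} 129 (2019), 2611--2653.

\bibitem{D} N. T. Dung. Poisson and normal approximations for the measurable
functions of independent random variables. arXiv:1807.10925.

\bibitem{ERTZ} P. Eichelsbacher, B. Redno{\ss}, C. Th\"ale and G. Zheng. A
simplified second-order Gaussian Poincar\'e inequality in discrete setting
with applications. arXiv:2108.05216.

\bibitem{EVW} M. El Machkouri, D. Voln\'y and W. B. Wu. A central limit
theorem for stationary random fields.
\emph{Stochastic Process. Appl.} 123 (2013), 1--14.

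\bibitem{LR} R. Lachi\`eze-Rey. Normal convergence of non-localised geometric
functionals and shot noise excursions. \emph{Ann. Appl. Probab.} 29 (2019).
Statements and numbering refer to arXiv:1712.01558.

\bibitem{LRP} R. Lachi\`eze-Rey and G. Peccati. New Berry--Esseen bounds for
functionals of binomial point processes.
\emph{Ann. Appl. Probab.} 27 (2017), 1992--2031.

\bibitem{LRPY} R. Lachi\`eze-Rey, G. Peccati and X. Yang. Quantitative
two-scale stabilization on the Poisson space. arXiv:2010.13362.

\bibitem{LPS} G. Last, G. Peccati and M. Schulte. Normal approximation on
Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and
stabilization. \emph{Probab. Theory Related Fields} 165 (2016), 667--723.

\bibitem{PY} M. D. Penrose and J. E. Yukich. Central limit theorems for some
graphs in computational geometry.
\emph{Ann. Appl. Probab.} 11 (2001), 1005--1041.

\bibitem{ST} M. Schulte and V. Trapp. Lower bounds for variances of Poisson
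functionals. arXiv:2212.11896.

\bibitem{SZ19} Q.-M. Shao and Z.-S. Zhang. Berry--Esseen bounds of normal and
nonnormal approximation for unbounded exchangeable pairs.
\emph{Ann. Probab.} 47 (2019), 61--108.

\bibitem{SZ25} Q.-M. Shao and Z.-S. Zhang. Berry--Esseen bounds for
functionals of independent random variables.
\emph{Stochastic Process. Appl.} (2025).

\bibitem{T} T. Trauthwein. Quantitative CLTs on the Poisson space via Skorohod
estimates and $p$-Poincar\'e inequalities. arXiv:2212.03782.

\bibitem{TY} T. Trauthwein and J. E. Yukich. Second-order Poincar\'e
inequalities and localization on the Poisson space. arXiv:2605.23292.

\bibitem{NED} \emph{Berry--Esseen bounds for $L_p(d)$-near-epoch dependent
random variables and their applications}. Preprint, arXiv:2612.37251.

\end{thebibliography}
\end{document}
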